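\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cM{\mathcal M}\def\cU{\mathcal U}\def\cW{\mathcal W}\def\cS{\mathcal S}
\def\cC{\mathcal C}\def\cZ{\mathcal Z}\def\cO{\mathcal O}
\def\cV{\mathcal V}\def\cJ{\mathcal J}\def\fS{\mathfrak S}
\def\Wr{\mathrm{Wr}}\def\ev{\mathrm{ev}}\def\Res{\mathrm{Res}}

\begin{document}

\title{Monodromy of the higher-order Weierstrass points of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eisenbud and Harris proved in 1987 that monodromy acts on the ordinary
Weierstrass points of a general curve as the full symmetric group. We
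determine the monodromy of the Weierstrass points of every order $q\ge2$ in
every genus $g\ge3$. It is the full symmetric group, except for $(g,q)=(3,2)$,
where it is $\fS_{24}\times\fS_{84}$. Apart from this exception, the points of
different orders are distinct and are permuted independently. The main tool is
the term of lowest weight of the Wronskian near a cusp, which can be written
in terms of the elliptic $\sigma$-function. As a consequence we find all the
linear relations, up to torsion, among the Weierstrass points of all orders in
the Jacobian of a very general curve.
\end{abstract}

\noindent Key Words: higher-order Weierstrass points, monodromy, Wronskian,
sigma function, cuspidal curves

\bigskip
\centerline{\textbf{Guide to Symbols}}
$$
\begin{array}{lr}
N=N_q & h^0(\omega^q):\ N_1=g,\ \ N_q=(2q-1)(g-1)\mbox{ for }q\ge2\\
\cU_g,\ \cC & \mbox{cuspidal curves, and those with one cusp, Section \ref{s:curves}}\\
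C_p & \mbox{the curve $C'$ with a cusp imposed at $p$, Section \ref{s:curves}}\\
a,\ b & \mbox{deformation parameters of a cusp (\ref{e:cusp})}\\
\cS & \mbox{locus of multiple Weierstrass points, Section \ref{s:multiple}}\\
\cZ & \mbox{Weierstrass component, Definition \ref{d:Z}}\\
\Psi_N,\ \varphi_N & \mbox{Kiepert's determinant and its logarithmic derivative (\ref{e:phi})}\\
\alpha & \mbox{local equation of $\cZ$ in $\cC$, Proposition \ref{p:lead}}\\
\Gamma_q,\ \Omega_q & \mbox{monodromy group and set of points of order $q$, Section \ref{s:main}}
\end{array}
$$

\section{Introduction}

A point $P$ of a smooth complex curve $C$ of genus $g\ge2$ is a
$q$-Weierstrass point if some nonzero holomorphic $q$-differential vanishes at
$P$ to order at least $N_q=h^0(C,qK)$. Counted with their weights, there are
$g^3-g$ such points for $q=1$, and $gN_q^2$ for $q\ge2$. Mumford \cite{Mu}
compared them to the torsion points of an elliptic curve. They are dense in $C$
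by a theorem of Olsen \cite{Ol}, and Neeman \cite{Ne} found their limiting
distribution. Torsion points have very restricted monodromy, and one may ask
whether any such restriction persists in higher genus.

For $q=1$ the answer is known. Harris \cite{Ha} treated the flexes of a plane
quartic, and Eisenbud and Harris \cite{EH2} proved the general statement:

\begin{theorem}[Eisenbud--Harris]\label{t:EH}
The monodromy group of the $g^3-g$ ordinary Weierstrass points of a general
curve of genus $g$ is the full symmetric group.
\end{theorem}

Girard, Kohel and Ritzenthaler \cite{GKR} deduced that these points generate a
subgroup of maximal rank in the Jacobian.

For $q\ge2$, Lax \cite{La} took up the question whether the points have weight
one on a general curve, and noted that this fails in genus two. Cukierman and
Fong \cite{CF} studied the divisors that the points sweep out in the universal
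curve. These divisors are images of strata of $q$-differentials. Thus the
weights are governed by the dimension formula for strata \cite{BCGGM,Sc}, and
transitivity of the monodromy by the classification of their components, due
to Lanneau \cite{Ln} for $q=2$ and completed by Apisa and Aygun \cite{AA}.
These results concern one Weierstrass point at a time. To our knowledge the
monodromy group itself has not been determined for any $q\ge2$ and $g\ge3$.

In this article we determine it for all of them. It is the full symmetric
group unless $(g,q)=(3,2)$. In that case the flexes of the quartic are among
the points, and the group is $\fS_{24}\times\fS_{84}$ (Theorem \ref{t:main}).
We also show that the joint monodromy for several orders is the product of the
symmetric groups (Theorem \ref{t:product}), and we extend the theorem of
\cite{GKR} to all orders at once (Corollary \ref{c:rank}). Table 1.1 gives the
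degrees of the first few symmetric groups. We do not treat genus two, where
the monodromy commutes with the hyperelliptic involution.

\begin{center}
Table 1.1\\[3pt]
\begin{tabular}{c|cccc}
\hline
$g$ & $q=1$ & $q=2$ & $q=3$ & $q=4$\\ \hline
3 & 24 & $24+84$ & 300 & 588\\
4 & 60 & 324 & 900 & 1764\\
5 & 120 & 720 & 2000 & 3920\\ \hline
\end{tabular}
\end{center}

Our technique is to impose a cusp at a $q$-Weierstrass point of a curve of
genus $g-1$. Near the resulting curve, the term of lowest weight of the
Wronskian defines an explicit pencil on an elliptic curve, and the branch
points of the pencil give transpositions. Attaching an elliptic tail at a
Weierstrass point, and obtaining monodromy by varying the limit series on a
fixed curve, are both ideas of Eisenbud and Harris \cite{EH1,EH2}. To them we
add an estimate which keeps the Weierstrass points away from the cusp from
moving, and a count on rational curves with $g$ cusps.

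Section \ref{s:curves} sets up the notation and states the results that we
quote. The estimate is proved in Section \ref{s:multiple} and the leading term
is computed in Section \ref{s:lead}. The main results are in Section
\ref{s:main}.

\section{Cuspidal curves and their Weierstrass points}\label{s:curves}

We work over $\CC$. For $g\ge3$ let $\cU_g$ be the moduli stack of integral
projective curves of arithmetic genus $g$ whose only singularities are
ordinary cusps. It is open in the stack of pseudostable curves \cite{Sch}. It
is a smooth irreducible Deligne--Mumford stack of dimension $3g-3$, in which
$\cM_g$ is dense. We put $\cU_2=\cM_2$.

Near a curve $C_0$ we replace $\cU_g$ by the Kuranishi family $\pi:X\to B$,
where $B$ is a small ball. Near a cusp $o$ of $C_0$ the family has the equation
\begin{equation}\label{e:cusp}
y^2=4x^3-ax-b .
\end{equation}
There are no local-to-global obstructions for curves, so the functions $a,b$
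belonging to the various cusps are part of a system of coordinates on $B$.

Fix $q\ge1$ and write $N=N_q$. Let $\omega$ be the relative dualizing sheaf.
Then $\pi_*\omega^q$ is free of rank $N$ and commutes with base change. A
local generator $\varpi$ of $\omega$ defines an $\cO_B$-linear derivation $D$
by $df=(Df)\varpi$. For a basis $f_1\varpi^q,\dots,f_N\varpi^q$ of
$\pi_*\omega^q$, the Wronskian
$$
\Wr(f_1,\dots,f_N)=\det(D^{i-1}f_j)_{1\le i,j\le N}
$$
defines a section of $\omega^{qN+N(N-1)/2}$ (cf.\ \cite{WL}). It vanishes
identically on no fibre, so its zero scheme $\cW$ is finite and flat over $B$.
The degree of $\cW$ is $gN^2$ if $q\ge2$. The \emph{weight} $w(P)$ of a point
is its multiplicity in the fibre of $\cW$, and $P$ is \emph{multiple} if
$w(P)\ge2$. If the sections of $\omega^q$ vanish at a smooth point $P$ to the
orders $n_0<\dots<n_{N-1}$, then $w(P)=\sum(n_i-i)$.

Choose small disjoint neighbourhoods $V_P\subset X$ of the Weierstrass points
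$P$ of $C_0$. After shrinking $B$, the scheme $\cW$ is the union of the
$\cW\cap V_P$, and $\cW\cap V_P$ is finite of degree $w(P)$ over $B$. We call
its fibre the \emph{cluster} of $P$. If $P_1\in V_P$ lies on a nearby curve
$C_1$, then on curves close to $C_1$ the cluster of $P_1$ is contained in that
of $P$.

For $g\ge3$ let $\cC\subset\cU_g$ be the locus of curves with exactly one
cusp. Such a curve is determined by its normalization $C'$, of genus $h=g-1$,
and by the point $p\in C'$ above the cusp. We denote it by $C_p$. Thus $\cC$
is irreducible of dimension $3g-5$, and $\omega$ pulls back to $K_{C'}+2p$.

\begin{lemma}\label{l:orders}
\begin{enumerate}
\item Every cusp has weight at least $N^2-1$.
\item If $p$ is not a $q$-Weierstrass point of $C'$, the sections of
$\omega^q$ have the orders $0,2,3,\dots,N$ at the cusp of $C_p$, and the cusp
has weight $N^2-1$.
\item If $p$ has weight one on $C'$, the orders are $0,2,3,\dots,N-1,N+1$, and
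the cusp has weight $N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a cusp put $x=t^2$, $y=-2t^3$ and $\varpi=dx/y$, so that $D=-t^2\,d/dt$. If
the $f_j$ have the distinct orders $n_j$ in $t$, the weight is
$\sum n_j+N(N-1)/2$. No $n_j$ equals $1$, which gives 1.

On $C_p$, the sections of order at least $2q$ form the space $H^0(C',qK_{C'})$,
of codimension $2q-1$. So all the $2q-1$ orders $0,2,\dots,2q-1$ occur. The
others are the orders of $H^0(C',qK_{C'})$ at $p$, increased by $2q$. This
gives 2 and 3.
\end{proof}

We shall use the following two theorems.

\begin{theorem}[\cite{BCGGM,Sc}]\label{t:dim}
Let $\gamma\ge2$ and $k\ge1$, and let $m_1,\dots,m_n$ be integers with sum
$k(2\gamma-2)$. Consider the locus $\sum m_iP_i\sim kK$ in $\cM_{\gamma,n}$.
The components on which $\sum m_iP_i$ is $k$ times an effective canonical
divisor have dimension $2\gamma-2+n$. All the others have dimension
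$2\gamma-3+n$.
\end{theorem}

\begin{theorem}[Franchetta's conjecture, \cite{AC}]\label{t:Fr}
For $g\ge3$, the Picard group of the generic curve over $\CC(\cM_g)$ is
generated by the canonical class.
\end{theorem}

\section{The locus of multiple Weierstrass points}\label{s:multiple}

Let $g\ge2$ and $q\ge1$. On the space of pairs $(C,P)$, with $C\in\cU_g$ and
$P$ a smooth point, we have the evaluation maps of vector bundles
$\ev_n:\cV\to\cJ_n$, with fibres
$$
H^0(C,\omega^q)\longrightarrow H^0(C,\omega^q|_{nP}).
$$
The point $P$ is multiple exactly when $n_{N-1}\ge N+1$ or $n_{N-2}\ge N-1$.
The first condition says that $\ev_{N+1}$ is not injective, the second that
$\ev_{N-1}$ is not surjective. So the multiple smooth points form the image of
$\cS=\cS^+\sqcup\cS^-$, where
\begin{align*}
\cS^+&=\{(C,P,[s])\in\PP(\cV)\ |\ \ev_{N+1}(s)=0\},\\
\cS^-&=\{(C,P,[\ell])\in\PP(\cJ_{N-1}^*)\ |\ \ell\circ\ev_{N-1}=0\}.
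\end{align*}
Both have expected dimension $3g-4$. We call a smooth point $P$
\emph{subcanonical} if $\omega_C\cong\cO_C((2g-2)P)$. The next proposition
adapts to cuspidal curves the usual proof that strata of differentials are
smooth (cf.\ \cite{Sc}).

\begin{proposition}\label{p:trans}
Suppose that $P$ is not subcanonical. Then at every point above $(C,P)$ the
space $\cS$ is smooth of dimension $3g-4$. Moreover the functions $a,b$ of the
cusps of $C$ are part of a system of coordinates on $\cS$.
\end{proposition}

\begin{proof}
Choose a smooth point $Q\ne P$ with a local coordinate $z$. Regluing a disc
around $Q$ by means of a vector field $\xi(z)\,d/dz$ with a pole at $Q$ gives a
first-order deformation of $(C,P)$, along which $da=db=0$. It suffices to show
that the differential of the equations of $\cS^\pm$ is surjective when we use
only these deformations and the variations of $s$ or $\ell$.

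Suppose that it is not, and put $n=N\pm1$. In either case we obtain a nonzero
$s\in\ker\ev_n$ and a nonzero functional $\ell$ with $\ell\circ\ev_n=0$, such
that
\begin{equation}\label{e:deg}
\ell\big((\partial_\xi\ev_n)(s)\big)=0\qquad\mbox{for all }\xi .
\end{equation}
By Serre duality, $\ell=\Res_P(\theta\,\cdot\,)$ for some
$\theta\in H^0(C,\omega^{1-q}(nP))$ which has a pole at $P$.

Along $\xi$ the section $s$ deforms to $s+\epsilon s_1$. Here $s_1$ is regular
away from $Q$, and its principal part at $Q$ is, up to sign, that of the Lie
derivative $(\xi s'+q\xi's)\,dz^q$. The left-hand side of (\ref{e:deg}) is
$$
\Res_P(\theta s_1)=-\Res_Q(\theta s_1)
=\pm\Res_Q\,\xi\big((1-q)s'\theta-qs\theta'\big)\,dz .
$$
Hence $(1-q)s'\theta=qs\theta'$.

If $q=1$, then $\theta$ is constant, which is impossible. If $q\ge2$, then
$\theta^q$ is a constant multiple of $s^{1-q}$. The product $\eta=s\theta$ lies
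in $H^0(C,\omega)$, and $\theta$ is a constant multiple of $\eta^{1-q}$. Since
$\theta$ is regular away from $P$, the section $\eta$ has no zero other than
$P$. So $P$ is subcanonical, contrary to the assumption.
\end{proof}

\begin{corollary}\label{c:simple}
On a general curve of genus $g\ge3$, all $q$-Weierstrass points have weight
one. On a general curve of genus two and for $q\ge2$, the six branch points
have weight three, and there are $2(2q-1)^2-18$ other $q$-Weierstrass points,
all of weight one.
\end{corollary}

\begin{proof}
By Proposition \ref{p:trans}, a multiple point on a general curve is
subcanonical. By Theorem \ref{t:dim}, the subcanonical points form a family of
dimension $2g-1$, and this is less than $3g-3$ for $g\ge3$. In genus two they
are the branch points. If $Y^2=F(X)$ is the equation of the curve, then
$H^0(qK)$ has the basis
\begin{equation}\label{e:basis}
X^i(dX/Y)^q\quad(0\le i\le q),\qquad YX^j(dX/Y)^q\quad(0\le j\le q-3).
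\end{equation}
So the orders at a branch point are $0,1,\dots,2q-4,2q-2,2q$.
\end{proof}

From now on $g\ge3$.

\begin{definition}\label{d:Z}
Let $q\ge2$. Consider the locus of the curves $C_p\in\cC$ such that $p$ is a
$q$-Weierstrass point of $C'$. A \emph{Weierstrass component} of order $q$ is
an irreducible component $\cZ$ of this locus, at whose general point $p$ has
weight one.
\end{definition}

Each $\cZ$ is finite and dominant over $\cM_h$, so it has dimension $3g-6$. By
Corollary \ref{c:simple}, Weierstrass components exist exactly when
$(g,q)\ne(3,2)$.

\begin{lemma}\label{l:sub}
A general member of $\cC$, or of a Weierstrass component, has no subcanonical
point.
\end{lemma}

\begin{proof}
A subcanonical point of $C_p$ is a point $P\neq p$ of $C'$ with
$(2g-2)P-2p\sim K_{C'}$. By Theorem \ref{t:dim} such configurations have
dimension $2g-3$. This is less than $3g-5$, and it is less than $3g-6$ if
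$g\ge4$.

It remains to consider a general curve $C'$ of genus two, and a point $p$
which is not a branch point and satisfies $4P-2p\sim K$ for some $P\ne p$. We
must show that $p$ is not a $q$-Weierstrass point. Let $\bar p$ be the
conjugate of $p$. If $P=\bar p$ then $6p\sim3K$, and by Theorem \ref{t:dim}
this does not happen on a general curve. So $P\ne\bar p$.

The class $\vartheta=2P-p$ is a theta characteristic. If it were odd, we would
have $2P\sim p+W$ with $W$ a branch point. These two divisors are distinct, so
they would be canonical, and $p=W$. Hence $\vartheta$ is even. Write $C'$ as
$Y^2=G_1G_2$, where the binary cubics $G_1,G_2$ correspond to $\vartheta$. The
pencil $|K+\vartheta|$ consists of the fibres of $Y/G_2$, whose square is
$G_1/G_2$. It contains $2P+\bar p$. So some $G_1-\lambda G_2$, with
$\lambda\ne0,\infty$, has a double zero at $X(P)$ and a simple zero at $X(p)$.
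Putting these at $\infty$ and $0$, we bring the curve to the form
$$
Y^2=G(X)\,(G(X)+X),\qquad \deg G\le3,\quad G(0)\ne0,\quad X(p)=0 .
$$

Consider the Wronskian at $X=0$ of the functions $X^i$ and $YX^j$ of
(\ref{e:basis}), with $Y(0)=G(0)$. It is a regular function of $G$ on the open
set $G(0)\ne0$ of $\CC^4$. For $G=1$ these functions span the same space as the
distinct powers $(1+X)^i$ and $(1+X)^{j+1/2}$, so the Wronskian is a nonzero
Vandermonde determinant. Its zero set therefore has dimension at most three.
The substitution $G(X)\mapsto\mu^{-1}G(\mu X)$ does not change the pointed
curve. So the curves for which $p$ is a $q$-Weierstrass point depend on at
most two moduli.
\end{proof}

We now come to the estimate. It applies to Weierstrass points of any order,
whatever the order of $\cZ$.

\begin{proposition}\label{p:est}
Let $\cZ$ be a Weierstrass component and let $r\ge1$. Let $C_0$ be a general
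member of $\cZ$, and let $\alpha$ be a holomorphic function on $B$ which
vanishes on $\cZ$. After shrinking $B$, there is a constant $M$ such that
$$
|\alpha|\le M(|a|+|b|)
$$
at every curve that has a multiple $r$-Weierstrass point outside the cluster
of the cusp.
\end{proposition}

\begin{proof}
Form $\cS$ for the order $r$, and let $\cS_0$ be its part above $\cC$. Suppose
that an irreducible component of $\cS_0$ has dimension $3g-6$ and does not map
into $\cZ$. Then its part above $\cZ$ has dimension at most $3g-7$, so it has
no point above the general member $C_0$.

Now take a point of $\cS$ above $C_0$. By Lemma \ref{l:sub} and Proposition
\ref{p:trans}, the space $\cS$ is smooth there, and $a,b$ are among its
coordinates. So $\cS_0=\{a=b=0\}$ is smooth of dimension $3g-6$ near the point,
and by the preceding paragraph it maps into $\cZ$. Hence $\alpha$ lies in the
ideal $(a,b)$ of the local ring of $\cS$, and the estimate holds near the
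point.

The part of $\cS$ where $P$ lies outside the cluster of the cusp is proper over
$B$. The statement follows by compactness.
\end{proof}

\section{The leading term of the Wronskian at a cusp}\label{s:lead}

For the family (\ref{e:cusp}) we take $\varpi=dx/y$, so that
$D=y\,\partial_x+(6x^2-a/2)\,\partial_y$. We give $x,y,a,b$ the weights
$2,3,4,6$. Then $D$ raises weights by one, and the polynomials
$$
e_0=1,\qquad e_j=D^{j-2}x\quad(j\ge2)
$$
are homogeneous of weight $j$. On the cuspidal curve
$e_j=(-1)^j(j-1)!\,t^j$ for $j\ge2$. Hence the $e_j$ generate the coordinate
ring of (\ref{e:cusp}) as a module over $\CC[a,b]$. For $N\ge3$ put
$$
\Psi_N=\Wr(e_0,e_2,\dots,e_N),
$$
which has weight $N^2-1$. Differentiating column by column, we get
\begin{equation}\label{e:DPsi}
D\Psi_N=\Wr(e_0,e_2,\dots,e_{N-1},e_{N+1}).
\end{equation}

On a smooth fibre $E$, given by $(a,b)=(g_2,g_3)$, we have $x=\wp(z)$,
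$y=\wp'(z)$ and $D=d/dz$. There $\Psi_N$ is the Wronskian of the complete
series $|N\cdot0|$. By Kiepert's formula \cite{Ki} it is a nonzero multiple of
$\sigma(Nz)/\sigma(z)^{N^2}$, and its zeros are the nonzero points of $E[N]$,
all simple. We put
\begin{equation}\label{e:phi}
\varphi_N=\frac{D\Psi_N}{\Psi_N}=N\zeta(Nz)-N^2\zeta(z).
\end{equation}
This is a map $E\to\PP^1$ of degree $N^2$, with simple poles at the points of
$E[N]$.

Let $\zeta^*$ be obtained from $\zeta$ by subtracting the real-linear function
that has the same quasi-periods. It is an odd function on $E\setminus\{0\}$,
and (\ref{e:phi}) remains true with $\zeta^*$ in place of $\zeta$.

\begin{lemma}\label{l:crit}
\begin{enumerate}
\item The critical points of $\varphi_N$ are the nonzero points $z\in E[n]$
with $n=N\pm1$. The critical value at $z$ is $-Nn\,\zeta^*(z)$.
\item A critical point of order two has value $0$. The other critical points
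are simple, and for general $E$ their values are nonzero and pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi_N'=N^2(\wp(z)-\wp(Nz))$, which vanishes exactly when
$Nz=\pm z\ne0$. This gives 1. At such a point
$\varphi_N''=N^2(1\mp N)\wp'(z)$, which is nonzero unless $2z=0$. If $2z=0$,
then $\zeta^*(z)=0$.

We regard the values of $\zeta^*$ at torsion points as holomorphic functions of
an oriented basis $(\omega_1,\omega_2)$ of the lattice. For the basis
$(1,\tau)$, the Fourier expansion of $\zeta$ and the Legendre relation give
$$
\lim_{\tau\to i\infty}\zeta^*(r+s\tau)=
\begin{cases}\pi\cot\pi r & (s=0,\ 0<r<1),\\
2\pi i\,(s-\frac12) & (0<s<1).\end{cases}
$$
Let $z$ be a critical point, not of order two. In a suitable basis
$z=r\omega_1$ with $0<r<1$ and $r\neq\frac12$. So $\zeta^*(z)$ has a nonzero
real limit.

Suppose that $n\zeta^*(z)=n'\zeta^*(z')$ identically, for a critical point
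$z'\in E[n']$. Then $z'=r'\omega_1$ with $0<r'<1$, and
$n\cot\pi r=n'\cot\pi r'$. Using the basis $(-\omega_2,\omega_1)$ we also get
$n(r-\frac12)=n'(r'-\frac12)$. With $\rho=\pi(\frac12-r)$ and
$\rho'=\pi(\frac12-r')$, these equations read
$$
n\tan\rho=n'\tan\rho',\qquad n\rho=n'\rho' .
$$
The even function $\rho^{-1}\tan\rho$ is strictly increasing on $(0,\pi/2)$.
Hence $|\rho|=|\rho'|$, and so $n=n'$ and $z=z'$.
\end{proof}

\begin{proposition}\label{p:lead}
Let $q\ge1$, $N=N_q$ and $C_0=C_p$. For a suitable basis of $\pi_*\omega^q$,
the Wronskian has the following form near the cusp.
\begin{enumerate}
\item If $p$ is not a $q$-Weierstrass point of $C'$, then
$\Wr\equiv\Psi_N$ modulo the ideal generated by the monomials in $x,y,a,b$ of
weight at least $N^2$.
\item If $p$ has weight one, there is a function $\alpha$ on $B$, vanishing at
the origin, such that
$$
\Wr\equiv\alpha\Psi_N+D\Psi_N
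$$
modulo the ideal generated by the monomials in $x,y,a,b,\alpha$ of weight at
least $N^2+1$. Here $\alpha$ has weight one. The functions $\alpha,a,b$ are
part of a system of coordinates on $B$. On $\cC$, the function $\alpha$
vanishes exactly where the point above the cusp is a $q$-Weierstrass point of
the normalization.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I_n\subset\cO_{X,o}$ be generated by the monomials in $x,y,a,b$ of weight
at least $n$. Then $DI_n\subset I_{n+1}$. Modulo $I_n$, every germ is an
$\cO_B$-linear combination of the $e_j$ with $j<n$.

In case 1, Lemma \ref{l:orders} and row reduction over $\cO_B$ give a basis
with $f_j\equiv e_j$ modulo $I_{N+1}$, for $j=0,2,\dots,N$. The statement
follows.

In case 2 we get in the same way a basis which satisfies, modulo $I_{N+2}$,
\begin{equation}\label{e:echelon}
f_j\equiv e_j+c_je_N\quad(j=0,2,\dots,N-1),\qquad
f_{N+1}\equiv e_{N+1}+\alpha e_N .
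\end{equation}
Here $c_j,\alpha\in\cO_B$, and $\alpha(0)=0$ because the order $N$ does not
occur on $C_0$. When $\alpha$ is given weight one, the terms of lowest weight
are $e_j$ and $e_{N+1}+\alpha e_N$. By (\ref{e:DPsi}) their Wronskian is
$\alpha\Psi_N+D\Psi_N$, which has weight $N^2$.

On $\cC=\{a=b=0\}$ consider the determinant of the coefficients of
$1,t^2,\dots,t^N$ in a basis of $H^0(\omega^q)$. By (\ref{e:echelon}) it is a
unit times $\alpha$. By the proof of Lemma \ref{l:orders}, the matrix is block
triangular in a basis adapted to the subspace $H^0(C',qK_{C'})$. So the
determinant is also a unit times the Wronskian of that subspace at the point
above the cusp. This describes the zeros of $\alpha$ on $\cC$. If we fix $C'$
and move the point, that Wronskian has a simple zero at $p$. Hence $d\alpha$ is
independent of $da$ and $db$.
\end{proof}

\begin{corollary}\label{c:limit}
Let $(g_2,g_3)$ range over a compact set on which $E$ is smooth. Consider
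points of $B$ tending to the origin with
$$
a=\epsilon^4g_2,\qquad b=\epsilon^6g_3,\qquad\epsilon\ne0,
$$
and in case 2 with $\alpha=\epsilon c$, where $c$ is bounded. Regard the
cluster of the cusp as a divisor on $E$ by means of
$(\wp,\wp')=(\epsilon^{-2}x,\epsilon^{-3}y)$. As $\epsilon\to0$, it becomes
uniformly close to $E[N]\setminus\{0\}$ in case 1, and to the fibre
$\varphi_N^{-1}(-c)$ in case 2.
\end{corollary}

\begin{proof}
In case 2 we have $\epsilon^{-N^2}\Wr=c\Psi_N+D\Psi_N+O(\epsilon)$, uniformly
on compact subsets of $E\setminus\{0\}$. The divisor of zeros of
$c\Psi_N+D\Psi_N$ is $\varphi_N^{-1}(-c)$, and it stays in such a subset. By
Rouch\'e's theorem there are $N^2$ zeros of $\Wr$ close to it. By Lemma
\ref{l:orders} they form the whole cluster. Case 1 is proved in the same way.
\end{proof}

\section{Monodromy of the $q$-Weierstrass points ($g\ge3$)}\label{s:main}

Let $U\subset\cM_g$ be the set of curves that have no nontrivial automorphisms
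and no multiple Weierstrass points of the finitely many orders under
consideration. It is open and dense by Corollary \ref{c:simple}. We denote by
$\Gamma_q$ the monodromy group of the covering $\cW\to U$ of order $q$. In each
Kuranishi space $B$, the preimage $B^\circ$ of $U$ is the complement of a
proper analytic subset. So $B^\circ$ is connected, and any loop in $B$ can be
moved into $B^\circ$ by a small perturbation.

We now state the main theorem.

\begin{theorem}\label{t:main}
Let $g\ge3$, $q\ge2$ and $N=(2q-1)(g-1)$.
\begin{enumerate}
\item If $(g,q)\ne(3,2)$, then $\Gamma_q$ is the full symmetric group on the
$gN^2$ Weierstrass points of order $q$.
\item If $(g,q)=(3,2)$, then $\Gamma_2=\fS_{24}\times\fS_{84}$. The factors act
on the flexes and on the sextactic points of the plane quartic.
\end{enumerate}
\end{theorem}

The proof takes four lemmas. In the first three we assume $(g,q)\ne(3,2)$.

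Call two $q$-Weierstrass points of a curve in $U$ \emph{equivalent} if they are
equal, or if the transposition which exchanges them belongs to $\Gamma_q$. This
is an equivalence relation, and it is preserved by transport along paths in
$U$. We have to show that there is only one class. Transport within $B^\circ$
also preserves each cluster. So a statement about clusters and classes which
holds at one point of $B^\circ$ holds at all of them.

\begin{lemma}\label{l:pure}
Let $C_0$ be a general member of a Weierstrass component of order $q$. Then the
$N^2$ points in the cluster of its cusp are equivalent.
\end{lemma}

\begin{proof}
Complete the functions of Proposition \ref{p:lead} to coordinates
$(\alpha,a,b,u)$ centred at the origin of $B$. Fix a general elliptic curve
$E$, and consider the curves
\begin{equation}\label{e:slice}
C_{\epsilon,c}:\qquad(\alpha,a,b,u)=(\epsilon c,\ \epsilon^4g_2,\ \epsilon^6g_3,\ 0).
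\end{equation}
They are smooth for small $\epsilon\ne0$.

Let $c_1,\dots,c_k$ be the nonzero critical values of $-\varphi_N$. Choose
small closed discs around them, and disjoint arcs that join the discs to a base
point, all in $\CC\setminus\{0\}$. Let $L$ be the union of the discs and the
arcs. Let $\gamma_i$ be the loop which follows the $i$-th arc, runs round the
disc and returns. These loops generate the fundamental group of
$\PP^1\setminus\{0,c_1,\dots,c_k\}$, over which $-\varphi_N$ is unramified. So
they generate a transitive group of permutations of a fibre. By Lemma
\ref{l:crit}, each of them acts as a transposition.

Fix a sufficiently small $\epsilon\neq0$. By Corollary \ref{c:limit}, the loop
$\gamma_i$ acts on the cluster of the cusp by the same transposition. On $L$,
the function $|\alpha|$ is bounded below by a positive multiple of
$|\epsilon|$, whereas $|a|+|b|=O(\epsilon^4)$. By Proposition \ref{p:est}, the
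Weierstrass points outside the cluster therefore form an unramified covering of
$L$. Since $\gamma_i$ is contractible in $L$, it fixes all of them.

Thus each $\gamma_i$ gives a transposition in $\Gamma_q$, and these
transpositions connect all the points of the cluster.
\end{proof}

\begin{lemma}\label{l:big}
There is an integer $\beta>N^2$ with the following property. Whenever $p$ is
not a $q$-Weierstrass point of $C'$, the cluster of the cusp of $C_p$ lies in
one class, and this class has $\beta$ elements.
\end{lemma}

\begin{proof}
These curves form a connected open subset of $\cC$, on which the weight of the
cusp is constantly $N^2-1$. So the cusps of neighbouring curves in this subset
have the same cluster. The subset contains curves arbitrarily close to the
curve $C_0$ of Lemma \ref{l:pure}. Hence the cluster always lies in one class,
whose size $\beta$ is constant and at least $N^2$.

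Suppose that $\beta=N^2$, and fix a general curve $C'$ of genus $h$. For each
$p$ which is not a $q$-Weierstrass point, the class has exactly one element
outside the cluster of the cusp of $C_p$. This element lies in the cluster of a
smooth point
$$
f(p)\in C'\setminus\{p\}.
$$
The map $f$ is continuous, because the neighbourhoods $V_P$ can be taken
arbitrarily small. Its graph lies in the algebraic curve formed by the pairs
$(p,P)$ such that $P$ is a smooth Weierstrass point of $C_p$. After removing
finitely many values of $p$, this curve is a finite unramified covering, and
the graph is a connected component of it. Hence $f$ extends to a morphism
$C'\to C'$, which is not the identity.

Let $p_0\in C'$ be a $q$-Weierstrass point of weight one. Since $C'$ is
general, Lemma \ref{l:pure} applies to $C_{p_0}$. The cluster of its cusp
consists of $N^2$ equivalent points, so for $p$ near $p_0$ it is the whole
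class considered above. It follows that $f(p)\to p_0$ as $p\to p_0$.

Thus $f$ fixes every point of weight one. By Corollary \ref{c:simple} there are
$h(2q-1)^2(h-1)^2$ of these if $h\ge3$, and at least $32$ if $h=2$. In both
cases there are more than $2h+2$. So $f$ is not constant, and it is therefore
an automorphism of $C'$. But an automorphism other than the identity has at
most $2h+2$ fixed points, a contradiction.
\end{proof}

\begin{lemma}\label{l:one}
There is only one class.
\end{lemma}

\begin{proof}
Impose cusps $o_1,\dots,o_g$ at $g$ distinct points of $\PP^1$. The resulting
curve belongs to $\cU_g$. By Lemma \ref{l:orders}, the weight of each cusp is
at most
$$
gN^2-(g-1)(N^2-1)=N^2+g-1<2(N^2-1).
$$
A general deformation which keeps $o_i$ smooths the other cusps, and Lemma
\ref{l:big} applies to it. So there is a class $A_i$ of size $\beta$ which
contains at least $N^2-1$ points of the cluster of $o_i$. By the inequality
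above, no other class contains that many.

Since $A_i$ is unique, it does not change when the $g$ points are moved
slightly. The space of ordered $g$-tuples of distinct points of $\PP^1$ is
connected. Hence the relation $A_i=A_j$ on $\{1,\dots,g\}$ does not depend on
the tuple, and in particular it is invariant under $\fS_g$. So the $A_i$ are
either all distinct or all equal. They cannot be distinct, because
$g\beta>gN^2$.

We have found a class with at least $g(N^2-1)$ elements. It contains more than
half of the points, so it is invariant under $\Gamma_q$. Its complement
therefore defines an effective divisor on the generic curve, of degree at most
$g<2g-2$. By Theorem \ref{t:Fr} this divisor is zero.
\end{proof}

\begin{lemma}\label{l:quartic}
For $g=3$ we have $\Gamma_2=\fS_{24}\times\fS_{84}$.
\end{lemma}

\begin{proof}
The $108$ points of order two on a general quartic $C$ are those at which some
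conic has contact of order at least six. The $24$ flexes are among them, with
the doubled tangent as the conic. At the other $84$, the sextactic points, the
conic is unique and smooth.

We first show that $\Gamma_2$ is doubly transitive on the sextactic points,
using the incidence method of \cite{Ha}. A point $P$ on a smooth conic defines
a subscheme of length six of the conic, which imposes independent conditions on
quartics. So the incidence variety of pointed smooth conics and quartics is
irreducible, and the action is transitive. There are only $56$ points of
contact of bitangents. By transitivity, none of them is sextactic.

Now let $P_1\ne P_2$ be sextactic points of $C$. The scheme $6P_1+6P_2$ imposes
independent conditions on quartics unless $h^1(C,4K-6P_1-6P_2)\ne0$, that is,
unless $6P_1+6P_2\sim3K$. By Theorem \ref{t:dim}, on a general curve this would
force $2P_1+2P_2\sim K$, which we have just excluded. So the triples
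$(C,P_1,P_2)$ with $C$ general form an open subset of a $\PP^2$-bundle over an
open set of pairs of pointed smooth conics. This variety is irreducible, and
the action is doubly transitive.

Next let $C_0$ be a general member of $\cC$, which has dimension four. By Lemma
\ref{l:sub} and Proposition \ref{p:trans}, the part of $\cS$ above $\cC$ would
have dimension three at any point above $C_0$. So $C_0$ has no multiple smooth
point, and loops in $B^\circ$ fix every point outside the cluster of the cusp.
By Corollary \ref{c:limit} for $q=2$ and $q=1$, this cluster follows
$E[6]\setminus\{0\}$, and the flexes in it follow $E[3]\setminus\{0\}$. Let
$(g_2,g_3)$ run three times round a smooth point of the discriminant. The
action on $E[6]=(\ZZ/6)^2$ is $(i,j)\mapsto(i+3j,j)$. We get an element of
$\Gamma_2$ which fixes the flexes and is a product of nine disjoint
transpositions of sextactic points.

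By a theorem of Bochert \cite{Bo} (cf.\ \cite[\S15]{Wi}), if a doubly
transitive group of degree $n$ does not contain the alternating group, then
each of its nontrivial elements moves at least $n/4-1$ points. Our element
moves $18<20$ points and is odd. Hence $\Gamma_2$ maps onto $\fS_{84}$. The
subgroup which fixes the flexes is then a normal subgroup of $\fS_{84}$
containing an odd element, so it is all of $\fS_{84}$. Theorem \ref{t:EH}
supplies the factor $\fS_{24}$.
\end{proof}

Lemmas \ref{l:one} and \ref{l:quartic} prove Theorem \ref{t:main}.

\medskip
The same family of curves gives a stronger statement, for several orders at
once. Let $\Omega_q$ be the set of $q$-Weierstrass points of a general curve.
For $(g,q)=(3,2)$ we leave out the flexes.

\begin{theorem}\label{t:product}
Let $g\ge3$ and $q\ge1$. On a general curve of genus $g$ the sets
$\Omega_1,\dots,\Omega_q$ are pairwise disjoint, and their joint monodromy
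group is
$$
\fS(\Omega_1)\times\dots\times\fS(\Omega_q).
$$
\end{theorem}

\begin{proof}
The sets are orbits of the joint monodromy group and have different sizes. So
they are disjoint.

We determine the group by induction on $q$. The cases $q=1$ and $(g,q)=(3,2)$
are Theorem \ref{t:EH} and Lemma \ref{l:quartic}. In the other cases, consider
the elements that act trivially on $\Omega_1,\dots,\Omega_{q-1}$. By Theorem
\ref{t:main} they form a normal subgroup of $\fS(\Omega_q)$. It suffices to
find a transposition in it.

We use the family (\ref{e:slice}) at a general member $C_0=C_p$ of a
Weierstrass component $\cZ$ of order $q$. Put $n=N_q+1$, and let
$$
c_0=N_q\,n\,\zeta^*(\omega_1/n).
$$
For general $E$ this is a nonzero critical value of $-\varphi_{N_q}$. Let
$\Delta$ be a small disc around $c_0$. By the proof of Lemma \ref{l:pure}, its
boundary acts on $\Omega_q$ as a transposition. We show that for $r<q$,
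$c\in\Delta$ and small $\epsilon$, the curve $C_{\epsilon,c}$ has no multiple
$r$-Weierstrass point. The boundary of $\Delta$ then acts trivially on
$\Omega_r$.

Outside the cluster of the cusp, this follows from Proposition \ref{p:est}.
Inside the cluster, it follows from Corollary \ref{c:limit} if $p$ is not an
$r$-Weierstrass point of $C'$.

Suppose that $p$ is an $r$-Weierstrass point. It has weight one, by Corollary
\ref{c:simple} and because it is not a branch point when $h=2$. Let $\alpha_r$
be the function of Proposition \ref{p:lead} for the order $r$. Since $C_0$ is
general, $\alpha_r$ and $\alpha$ are both local equations of $\cZ$ in $\cC$. So
on (\ref{e:slice}) we have $\alpha_r=\epsilon(\kappa c+O(\epsilon))$, where the
constant $\kappa\ne0$ does not depend on $E$. By Corollary \ref{c:limit}, it is
enough to see that $-\kappa c_0$ is not a critical value of $\varphi_{N_r}$ for
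general $E$.

If it were, Lemma \ref{l:crit} would give an identity
$\zeta^*(\omega_1/n)=\mathrm{const}\cdot\zeta^*(z')$ between functions of
$(\omega_1,\omega_2)$, with $z'\in E[n']$ and $n'=N_r\pm1<n$. Replace
$\omega_1$ by $\omega_1+n'\omega_2$. This changes neither $E$ nor $z'$, but it
moves $\omega_1/n$ to a different point of order $n$. So two distinct critical
points of $\varphi_{N_q}$, both of order $n>2$, would have the same value. This
contradicts Lemma \ref{l:crit}.
\end{proof}

Finally we apply the argument of \cite{GKR} to the product group. For $P\in C$
let $[P]$ denote the class of $(2g-2)P-K$ in $\mathrm{Jac}(C)\otimes\QQ$.

\begin{corollary}\label{c:rank}
Let $C$ be a very general curve of genus $g\ge3$. Every $\QQ$-linear relation
among the classes $[P]$, for $P\in\bigcup_{q\ge1}\Omega_q$, is a combination of
the relations
$$
\sum_{P\in\Omega_q}[P]=0\qquad(q\ge1).
$$
\end{corollary}

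\begin{proof}
These relations hold because each Wronskian is a section of a power of the
canonical bundle.

Fix $n$, and let $R\subset\bigoplus_{q\le n}\QQ^{\Omega_q}$ be the space of
relations. An integral relation is a closed condition on the connected finite
covering of $U$ on which the points are labelled. There are countably many such
conditions, so those which hold at a very general curve hold identically. Hence
$R$ is invariant under the group of Theorem \ref{t:product}.

Each $\QQ^{\Omega_q}$ is the sum of the trivial representation, which lies in
$R$, and a standard representation. The standard representations are
irreducible and pairwise non-isomorphic. So if there were a further relation,
$R$ would contain some $\QQ^{\Omega_q}$. We would then have $k(2g-2)P\sim kK$
for some point $P$ and some $k\ge1$. By Theorem \ref{t:dim}, for each $k$ this
happens only on a family of curves of dimension at most $2g-1<3g-3$.
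\end{proof}

\end{document}
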